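\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Essential normality of arbitrary quotient modules over the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which quotient modules of $H^2(\D^2)$ are essentially normal, with no assumption on the submodule. The criterion consists of a test on reproducing kernels and a condition on eigenspaces, and the latter is automatic for principal and for zero-based submodules. As an application, the quotient module of the graph of a holomorphic map $\varphi:\D\to\D$ is essentially normal exactly when $\varphi\in\mathrm{VMOA}$. The kernel test is necessary over every polydisc, and we show that it is not sufficient over the tridisc.
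\end{abstract}

\bigskip
\noindent{\bf 2020 MSC}. 47A13, 46H25, 30H35

\bigskip
\noindent{\bf Key Words}. Essential normality, Hardy space over the bidisc, quotient module, reproducing kernel, bounded mean oscillation

\section{Introduction}

Let $H^2(\D^d)$ be the Hardy space of the unit polydisc. A submodule is a closed subspace $\M$ that is invariant under multiplication by the coordinate functions. Its orthogonal complement $\N$, together with the compressions
$$S_{z_i}=P_\N M_{z_i}|_\N,\qquad i=1,\ldots,d,$$
is the associated quotient module \cite{DP}. One calls $\N$ essentially normal if all commutators $[S_{z_i}^*,S_{z_j}]$ are compact. By Fuglede's theorem in the Calkin algebra, this happens exactly when each $S_{z_i}$ is essentially normal. The purpose of this paper is to decide when it happens for $d=2$, for every closed submodule.

Over the unit ball, Arveson \cite{Ar} conjectured that graded modules are always essentially normal, and proofs have recently been given in \cite{BD,DFT}. Over the polydisc the answer depends on the submodule, as Douglas and Misra \cite{DM} observed, and the problem is to find a criterion. Guo and P. Wang \cite{GWp} found it for homogeneous ideals in two variables. Wang and Zhao proved essential normality for homogeneous ideals with a distinguished zero variety in any number of variables \cite{WZ1}, and then treated all homogeneous ideals \cite{WZ2}. The closest result to ours is due to Guo, Wang and Zhu \cite{GWZ}, who settled the case of polynomial ideals in two variables by counting zeros on boundary slices.

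For submodules that are not generated by polynomials, the results known to us concern special families. These are the submodules generated by one inner function \cite{GWk}, by $z-\varphi(w)$ or $\eta_1(z)-\eta_2(w)$ with inner symbols \cite{Cla,IY,Wa}, and the finitely generated submodules containing a distinguished polynomial \cite{WZZ}. A general submodule need not have a continuous element, or even a bounded one, so there are no boundary slices on which to count zeros.

Write $(z,w)$ for the coordinates of $\D^2$, and let $k_\mu(w)=(1-|\mu|^2)^{1/2}/(1-\bar\mu w)$. We consider the condition
\begin{equation}
\lim_{|\mu|\to1}\ \inf_{a\in\C}\ \dist\big((z-a)k_\mu(w),\,\M\big)=0,\tag{K}
\end{equation}
and, for $\lambda\in\D$, the condition
\begin{equation}
\text{the restriction of }(S_z-\lambda)^*\text{ to }\ker(S_z-\lambda)\text{ is compact.}\tag{E$_\lambda$}
\end{equation}
The infimum in (K) is the distance from $P_\N(zk_\mu)$ to $\C P_\N k_\mu$, so it is computed from the reproducing kernel of $\N$. Condition (E$_\lambda$) holds whenever $\ker(S_z-\lambda)$ is finite dimensional. Our main result is the following.

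\begin{thm}\label{thm:main}
For an arbitrary submodule $\M$ of $H^2(\D^2)$ the following are equivalent:
\begin{itemize}
\item[(a)] $S_z$ is essentially normal;
\item[(b)] {\rm(K)} holds, and {\rm(E$_\lambda$)} holds for every $\lambda\in\D$;
\item[(c)] {\rm(K)} holds, and {\rm(E$_\lambda$)} holds for two distinct points $\lambda\in\D$.
\end{itemize}
Hence $\M^\perp$ is essentially normal if and only if {\rm(c)} holds, together with the condition obtained from it by interchanging $z$ and $w$.
\end{thm}

The condition on eigenspaces cannot be omitted in general (Example \ref{ex:bergman}), but it disappears for the two most studied classes. Write $[f]$ for the submodule generated by $f$. Call a submodule zero-based if it is an intersection of submodules of finite codimension. An example is the space of all functions vanishing on a given subset of $\D^2$.

\begin{thm}\label{thm:principal}
Let $\M=[f]$ with $f\in H^2(\D^2)$, or let $\M$ be zero-based. Then $\M^\perp$ is essentially normal if and only if {\rm(K)} holds in both variables.
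\end{thm}

The criterion of \cite{GWZ} follows in a few lines (Corollary \ref{cor:slices}). For graphs, Theorem \ref{thm:principal} leads to a classical function space.

\begin{thm}\label{thm:graph}
Let $\varphi:\D\to\D$ be holomorphic. Then $[z-\varphi(w)]^\perp$ is essentially normal if and only if $\varphi\in\mathrm{VMOA}$.
\end{thm}

The restriction to two variables in Theorem \ref{thm:principal} is not an artifact of the proof.

\begin{thm}\label{thm:tridisc}
The analogue of {\rm(K)} is necessary for essential normality over every polydisc. There is a zero-based submodule of $H^2(\D^3)$ which satisfies it in all three variables and whose quotient module is not essentially normal.
\end{thm}

\begin{rem}
We deal only with compactness. The Schatten class estimates of \cite{WZ1,GWZ} are not recovered, and we do not give a criterion for arbitrary submodules when $d\ge3$.
\end{rem}

The key step is to deduce from (K) that, near each point of the circle, $\N$ lies approximately on the graph $z=\varphi(w)$ of a function of small BMO norm. This produces a normal operator that agrees with $S_z$ on the range of $I-S_zS_z^*$. The corona theorem then shows that the rest of $S_z$ is essentially unitary. The model for a criterion of this kind is the theorem of Axler, Chang, Sarason and Volberg on products of Hankel operators \cite{ACS,Vol}. Other borrowed ideas are indicated where they are used.

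The paper is arranged as follows. Section 2 proves necessity, and Section 3 constructs the approximating graph. Theorem \ref{thm:main} is proved in Section 4. Section 5 contains the applications, and Section 6 the example over the tridisc.

\section{A necessary condition over the polydisc}

In this section $d\ge2$ is arbitrary. Points are written $(z,w)\in\D\times\D^{d-1}$, and $H^2_z$, $H^2_w$ are the spaces of functions of $z$ alone and of $w$ alone. For $\mu\in\D^{d-1}$, $k_\mu$ is the normalized reproducing kernel of $H^2_w$. Throughout the paper we put
$$P=P_\N,\qquad Q=I-P,\qquad S=S_z,\qquad \Gamma=P|_{H^2_w},$$
$$x_\mu=\Gamma k_\mu,\qquad D_a(\mu)=\|(S-a)x_\mu\|=\dist\big((z-a)k_\mu,\M\big).$$
The projection onto $H^2_w$ is $E_z=I-M_zM_z^*$, and so
\begin{equation}\label{eq:defect}
I-SS^*=PE_z|_\N=\Gamma\Gamma^*.
\end{equation}
We write $\beta_\lambda(\xi)=(\lambda-\xi)/(1-\bar\lambda\xi)$ for $\lambda\in\D$.

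The next proof combines a device from the theory of Hankel products \cite{Zhe} with the rank one case of an argument of Luecking \cite{Lue}.

\begin{prop}\label{prop:nec}
If $S$ is essentially normal, then $\inf_aD_a(\mu)\to0$ as $\mu\to\partial\D^{d-1}$, and {\rm(E$_\lambda$)} holds for all $\lambda\in\D$.
\end{prop}

\begin{proof}
For $x\in\ker(S-\lambda)$ we have $\|(S-\lambda)^*x\|^2=\langle[S,S^*]x,x\rangle$, which gives (E$_\lambda$).

Let $B_i=\beta_{\mu_i}(S_{w_i})$, and let $\Psi_\mu$ be the composition of the commuting maps $X\mapsto X-B_iXB_i^*$, $1\le i\le d-1$. On the circle, $\beta_\lambda-\lambda$ is bounded by $2$ and has $L^2$ norm $(1-|\lambda|^2)^{1/2}$. Hence $B_i-\mu_i\to0$ strongly as $|\mu_i|\to1$, and so $\|\Psi_\mu(X)\|\to0$ as $\mu\to\partial\D^{d-1}$ for every compact $X$. Since $B_i\Gamma=\Gamma M_{\beta_{\mu_i}(w_i)}$, (\ref{eq:defect}) gives
$$\Psi_\mu\big(S^j(I-SS^*)S^{*k}\big)=S^jx_\mu\otimes S^kx_\mu .$$
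The image of $S$ in the Calkin algebra is a normal contraction. Therefore, for each polynomial $F=\sum c_{jk}z^j\bar z^k$,
\begin{equation}\label{eq:limsup}
\limsup_{\mu\to\partial\D^{d-1}}\Big\|\sum c_{jk}\,S^jx_\mu\otimes S^kx_\mu\Big\|\le2^{d-1}\max_{\overline\D}|F|.
\end{equation}

Suppose that the first assertion fails. Then there are $\mu_n\to\partial\D^{d-1}$ and unit vectors $y_n\perp x_{\mu_n}$ with $\langle Sx_{\mu_n},y_n\rangle\ge\varepsilon>0$. After passing to a subsequence, $\ell(p)=\lim\langle p(S)x_{\mu_n},y_n\rangle$ exists for all $p\in\C[z]$. We have $\ell(1)=0$ and $\ell(z)\ne0$. By (\ref{eq:limsup}) there is a complex measure $\sigma$ on $\overline\D$ such that
$$\int p\bar q\,d\sigma=\ell(p)\overline{\ell(q)},\qquad p,q\in\C[z].$$
The functional $\ell\otimes\ell$ annihilates antisymmetric polynomials. Hence
$$\iint|z-z'|^2A(z,z')\overline{B(z,z')}\,d\sigma(z)\,d\sigma(z')=0$$
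for all symmetric polynomials $A,B$. By the Stone--Weierstrass theorem, the symmetric measure $|z-z'|^2\,\sigma\otimes\sigma$ is zero. Thus the support of $\sigma$ has at most one point. The total mass of $\sigma$ is $|\ell(1)|^2=0$, so $\sigma=0$. This contradicts $\int|z|^2d\sigma=|\ell(z)|^2>0$.
\end{proof}

\section{Approximation of the quotient module by a graph}

In Sections 3--5 we take $d=2$ and put $T=S_w$. For $f\in H^\infty(\D)$, $f(T)$ is the compression of $M_{f(w)}$ to $\N$. Let
$$\W_z=\M\ominus z\M,\qquad\W_w=\M\ominus w\M,$$
with orthogonal projections $Q_z$ and $Q_w$. Fix an orthonormal basis $\{e_j\}$ of $\W_w$. Then $\{w^ke_j\}$ is an orthonormal basis of $\M$. Equivalently,
$$\Phi(w):\ell^2\to H^2_z,\qquad\Phi(w)c=\sum c_je_j(\cdot,w),$$
is an inner function, and $\M=\Phi H^2(\ell^2)$. For $p\in H^2_z$ define the row function
$$b_p(w)=\big(\langle e_j(\cdot,w),p\rangle\big)_j .$$
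The following facts are standard; compare \cite{Yang}.

\begin{lem}\label{lem:row}
We have $\|b_p(\mu)\|=\|Q(pk_\mu)\|\le\|p\|$. The map $e\mapsto\langle e(\cdot,w),p\rangle$ from $\W_w$ to $H^2_w$ is Hilbert--Schmidt. In particular, $E_zQ_w$ and $E_zM_z^*Q_w$ are compact.
\end{lem}

\begin{proof}
The inner product $\langle w^ke_j,pk_\mu\rangle$ is $(1-|\mu|^2)^{1/2}\mu^k$ times the $j$-th entry of $b_p(\mu)$. Summing squares gives the first assertion. Integrating it over $|\mu|=r$ and letting $r\to1$ gives the second. For the last, take $p=1$ and $p=z$.
\end{proof}

We use the reproducing kernel thesis for Hankel operators \cite{Bon}, in the vector form of \cite{Tre}: a Hankel operator $H:H^2\to H^2_-(\ell^2)$ satisfies $\|H\|\le C\sup_\mu\|Hk_\mu\|$ with an absolute constant $C$.

\begin{lem}\label{lem:rkt}
For $F\in H^\infty(\D^2)$ and $g\in H^2_w$,
$$\|P(Fg)\|\le C\,\|g\|\sup_{\mu\in\D}\|P(Fk_\mu)\|,$$
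where $C$ is absolute.
\end{lem}

\begin{proof}
Put $v(\xi)=\|F(\cdot,\xi)\|^2-\|\Phi(\xi)^*F(\cdot,\xi)\|^2\ge0$ for $\xi\in\T$. Then
$$\|P(Fg)\|^2=\|Fg\|^2-\|P_+(\Phi^*Fg)\|^2=\int_\T v|g|^2+\|P_-(\Phi^*Fg)\|^2 .$$
Let $A$ be the supremum in the statement. Taking $g=k_\mu$ shows that the Poisson integral of $v$ is at most $A^2$, so $v\le A^2$. It also shows that the Hankel operator in the last term has norm at most $CA$.
\end{proof}

For an arc $I\subset\T$ with normalized length $|I|$ and midpoint $\xi_I$, put $\mu_I=(1-|I|)\xi_I$. If $U$ is a function on $\D$, we abbreviate $U(\mu_I)$ to $U(I)$.

\begin{lem}\label{lem:majorant}
Let $p\in\C[z]$, $U(\mu)=\|P(pk_\mu)\|$ and $\mu_0\in\D$. There is $g\in H^2(\D^2)$ with $p-g\in\M$ such that the harmonic function $h(\mu)=\|gk_\mu\|^2$ satisfies $U^2\le h$ and $U(\mu_0)^2=h(\mu_0)$. Consequently:
\begin{itemize}
\item[(a)] $U(\mu)\le C\,U(\mu_0)$, where $C$ depends only on an upper bound for the hyperbolic distance between $\mu$ and $\mu_0$;
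\item[(b)] there is an absolute constant $\kappa\ge2$ such that, whenever $U(I)\le\tau$, any disjoint subarcs $J$ of $I$ with $U(J)>\kappa\tau$ have total length at most $|I|/4$.
\end{itemize}
\end{lem}

\begin{proof}
Take $g=P(pk_{\mu_0})/k_{\mu_0}$. Since $1/k_{\mu_0}$ is a polynomial, $p-g=Q(pk_{\mu_0})/k_{\mu_0}$ lies in $\M$. Hence $P(pk_\mu)=P(gk_\mu)$, which gives the first assertion. The function $h$ is the Poisson integral of $G(\xi)=\|g(\cdot,\xi)\|^2$, so (a) is Harnack's inequality.

For (b) take $\mu_0=\mu_I$. Then $\int_{3I}G\le C|I|\tau^2$. For $J\subset I$ and $\xi\in J$ we have $h(J)\le C\tau^2+C(G1_{3I})^*(\xi)$, where $*$ denotes the Hardy--Littlewood maximal function. Now apply the weak type $(1,1)$ inequality.
\end{proof}

For $\varphi\in L^\infty(\T)$, let $\varphi(\mu)$ denote the Poisson integral and $\|\varphi\|_*$ the BMO seminorm. By \cite[Chapter VI]{Gar},
\begin{equation}\label{eq:bmo}
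\big\|(\varphi-\varphi(\mu))k_\mu\big\|_{L^2}\le C\|\varphi\|_*,\qquad\dist_{L^\infty}(\varphi,H^\infty)\le C\|\varphi\|_*,
\end{equation}
and the mean of $\varphi$ over $I$ differs from $\varphi(\mu_I)$ by at most $C\|\varphi\|_*$.

We also need a theorem of Garnett and Jones \cite{GJ2}; see \cite{PW} for the circle. Let $\varphi^\alpha(\xi)$ be bounded and jointly measurable, and suppose that $\varphi^\alpha$ has dyadic BMO seminorm at most $\gamma$ with respect to the dyadic grid rotated by $2\pi\alpha$. Then $\|\int_0^1\varphi^\alpha d\alpha\|_*\le C\gamma$.

The construction below moves in small steps on a sparse family of arcs, in the spirit of \cite{GJ1}.

\begin{prop}\label{prop:graph}
Assume {\rm(K)}, and let $\zeta\in\T$ and $\eta>0$. There are $\varphi\in L^\infty(\T)$ with $|\varphi|\le1$ and $\|\varphi\|_*\le\eta$, and a neighbourhood $O$ of $\zeta$, such that
$$D_{\varphi(\mu)}(\mu)\le\eta,\qquad\mu\in O\cap\D .$$
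\end{prop}

\begin{proof}
Put $u(\mu)=\|x_\mu\|\le1$. Lemma \ref{lem:majorant} applies to $u$ and to each $D_a$, and
\begin{equation}\label{eq:triangle}
|D_a-D_c|\le|a-c|\,u\le D_a+D_c .
\end{equation}
The minimum of $D_a(\mu)$ over $a$ is attained at $a(\mu)=\langle Sx_\mu,x_\mu\rangle/\|x_\mu\|^2\in\overline\D$, where we put $a(\mu)=0$ if $x_\mu=0$. Let $C_0\ge1$ be a constant for Lemma \ref{lem:majorant}(a) that is valid for $\mu_I,\mu_J$ whenever $I$ and $J$ meet and $1/2\le|I|/|J|\le2$. Let $L$ be a large integer, and set
$$\kappa_1=C_0\kappa,\qquad A=\kappa_1^2,\qquad\nu=A^{-2L},\qquad\varepsilon=\frac{\nu}{2L(\kappa_1+1)},\qquad u'=\max(u,\nu).$$
By (K) there is $k_0$ such that $\min_aD_a(J)\le\varepsilon/C_0$ for all arcs with $|J|\le2^{-k_0}$. Let $J_0$ be the arc of length $2^{-k_0}$ centred at $\zeta$, and let $c_0=a(\mu_{J_0})$.

Fix a rotated dyadic grid, with parameter $\alpha$. We select certain of its arcs $I$, and attach to each of them points $a_I,c_I\in\overline\D$ such that
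\begin{equation}\label{eq:invariant}
D_{a_I}(I)\le\varepsilon,\qquad u'(I)\le A^{-L|c_I-a_I|}.
\end{equation}
The initial selected arcs are those of length $2^{-k_0}$ that meet $J_0$. For them we take $a_I=c_I=c_0$, and (\ref{eq:invariant}) holds.

If $I$ has been selected, its successors are the maximal dyadic arcs $J\subset I$ such that
$$u(J)>\kappa u'(I)\qquad\text{or}\qquad D_{a_I}(J)>\kappa\varepsilon .$$
They are proper subarcs of $I$, and their total length is at most $|I|/2$ by Lemma \ref{lem:majorant}(b). We select each successor $J$ and put $a_J=a(\mu_J)$. We obtain $c_J$ by moving from $c_I$ towards $a_J$ through the distance $\min(1/L,|c_I-a_J|)$.

We check (\ref{eq:invariant}) for $J$. The first inequality is clear. So is the second if $c_J=a_J$ or $u(J)\le\nu$. Suppose that neither is the case. Comparing $J$ with its dyadic parent gives $u(J)\le\kappa_1u'(I)$ and $D_{a_I}(J)\le\kappa_1\varepsilon$. By (\ref{eq:triangle}),
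$$|a_J-a_I|\le(\kappa_1+1)\varepsilon/\nu=1/(2L).$$
Hence $|c_J-a_J|=|c_I-a_J|-1/L\le|c_I-a_I|-1/(2L)$, and
$$u'(J)\le\kappa_1A^{-L|c_I-a_I|}\le\kappa_1A^{-1/2}A^{-L|c_J-a_J|}=A^{-L|c_J-a_J|}.$$

Almost every point of $\T$ lies in only finitely many selected arcs. Let $\varphi^\alpha(\xi)=c_I$, where $I$ is the smallest selected arc containing $\xi$, and let $\varphi^\alpha=c_0$ outside the initial arcs. This function is jointly measurable in $\alpha$ and $\xi$.

Let $J$ be a dyadic arc contained in an initial arc. Put $c(J)=c_I$, where $I$ is the smallest selected arc containing $J$. The selected arcs in $J$ that are $k$ generations below $I$ have total length at most $2^{1-k}|J|$, and each generation changes the value by at most $1/L$. Hence
\begin{equation}\label{eq:osc}
\frac1{|J|}\int_J|\varphi^\alpha-c(J)|\le\frac2L .
\end{equation}
With $t=|c_I-a_I|$, (\ref{eq:triangle}) and (\ref{eq:invariant}) give
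\begin{equation}\label{eq:small}
D_{c(J)}(J)\le D_{a_I}(J)+t\,u(J)\le\kappa\varepsilon+\kappa\,tA^{-Lt}\le C/L .
\end{equation}
For the remaining dyadic arcs, (\ref{eq:osc}) holds with $c(J)=c_0$. By the theorem of Garnett and Jones, $\varphi=\int_0^1\varphi^\alpha d\alpha$ satisfies $\|\varphi\|_*\le C/L$.

Finally, every $\mu$ sufficiently close to $\zeta$ is $\mu_{I'}$ for an arc $I'\subset J_0$. In each grid, $I'$ is covered by at most two dyadic arcs $J$ with $|I'|\le|J|<2|I'|$, and these lie in initial arcs. By (\ref{eq:osc}), the mean of $\varphi^\alpha$ over $I'$ is within $C/L$ of a convex combination of the points $c(J)$. By (\ref{eq:small}) and Lemma \ref{lem:majorant}(a), $D_{c(J)}(\mu)\le C/L$. The function $c\mapsto D_c(\mu)$ is convex and $1$-Lipschitz. Averaging over $\alpha$, and passing from the mean of $\varphi$ over $I'$ to $\varphi(\mu)$, we get $D_{\varphi(\mu)}(\mu)\le C/L$. The constants are absolute, so it remains to take $L$ large.
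\end{proof}

\section{Essential normality of general quotient modules}

We first work out the consequences of (E$_\lambda$). Call $m\in\M$ \emph{tame} if
$$\|m\|_t=\sup_{w\in\D}\|m(\cdot,w)\|_{H^2_z}<\infty .$$
In that case $m(\lambda,\cdot)\in H^\infty(\D)$ for $\lambda\in\D$. Moreover $mg\in\M$ and $\|mg\|\le\|m\|_t\|g\|$ for all $g\in H^2_w$. If $v\in H^\infty(\ell^2)$, then $\Phi v$ is tame and $\|\Phi v\|_t\le\|v\|_\infty$.

\begin{lem}\label{lem:inverse}
Assume {\rm(E$_\lambda$)}. Let $m\in\M$ be tame, and let $\theta=m(\lambda,\cdot)$. There is an operator $R$ on $\N$, with $\|R\|\le C_\lambda\|m\|_t$, such that
$$(S-\lambda)^*\theta(T)-(S-\lambda)^*R\,(S-\lambda)$$
is compact.
\end{lem}

\begin{proof}
For $x\in\N$ put
$$Rx=P\,\frac{\theta(w)x-m\,x(\lambda,w)}{z-\lambda}.$$
The numerator vanishes at $z=\lambda$, so $R$ is well defined and has the stated bound. Since $m\,x(\lambda,w)\in\M$, we have $(S-\lambda)R=\theta(T)$. Thus the range of $\theta(T)-R(S-\lambda)$ lies in $\ker(S-\lambda)$, and (E$_\lambda$) applies.
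\end{proof}

\begin{lem}\label{lem:wandering}
If {\rm(E$_0$)} holds, then $Q_zQ_w$ is compact.
\end{lem}

\begin{proof}
Let $y_n\in\W_w$ be unit vectors tending weakly to $0$, and let $\varepsilon>0$. We first find $Y_n\in\M$ with
$$Y_n(0,\cdot)=0,\qquad\limsup\|y_n-Y_n\|\le\varepsilon .$$
If all $e_j(0,\cdot)$ vanish, take $Y_n=y_n$. Otherwise, by Beurling's theorem, the functions $w^ke_j(0,w)$ have closed linear span $\vartheta H^2_w$ for some inner function $\vartheta$. So there is a finite linear combination $m$ of the $w^ke_j$ with $m(0,\cdot)=\vartheta g$ and $\|g-1\|_2\le\varepsilon$. This $m$ is tame, and $g$ is bounded. Put
$$Y_n=g(w)\,y_n-m\,\frac{y_n(0,w)}{\vartheta(w)}\in\M .$$
Then $Y_n(0,\cdot)=0$. The vectors $w^ky_n$, $k\ge0$, are orthonormal, so $\|gy_n-y_n\|=\|g-1\|_2$. Also $\|y_n(0,\cdot)\|\to0$ by Lemma \ref{lem:row}. Thus $Y_n$ is as required.

The elements of $\M$ vanishing at $z=0$ form the space $z\M\oplus\mathcal R$, where $\mathcal R=z\ker S\subset\W_z$. Hence $Q_zY_n=P_{\mathcal R}Y_n$, and
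$$\limsup\|Q_zy_n\|\le\varepsilon+\limsup\|P_{\mathcal R}y_n\|.$$
For $x\in\ker S$ we have $x=E_zx+zS^*x$, and so
$$\langle y_n,zx\rangle=\langle E_zM_z^*y_n,x\rangle+\langle M_z^{*2}y_n,S^*x\rangle .$$
Both terms tend to $0$ uniformly for $\|x\|\le1$, the first by Lemma \ref{lem:row} and the second by (E$_0$). Therefore $P_{\mathcal R}y_n\to0$, and the lemma follows.
\end{proof}

Let $s,t$ be the images of $S,T$ in the Calkin algebra of $\N$, and let $C^*(s,t)$ be the unital $C^*$-algebra they generate. For polynomial ideals, a reduction of the following kind is used in \cite[Section 3]{GWZ}. The operator $Z$ in the proof is Yang's fringe operator \cite{Yang}.

\begin{prop}\label{prop:irreducible}
Suppose that {\rm(E$_\lambda$)} holds for some $\lambda\in\D$. Then in every irreducible representation of $C^*(s,t)$, either $s$ is unitary or $t$ is a unimodular scalar.
\end{prop}

\begin{proof}
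The unitary $g\mapsto k_\lambda(z)g(\beta_\lambda(z),w)$ carries submodules to submodules and replaces $(S,T)$ by $(\beta_\lambda(S),T)$. This does not affect the conclusion, so we may assume $\lambda=0$.

The ranges of $QM_zP$ and $QM_wP$ lie in $\W_z$ and $\W_w$, respectively. By Lemma \ref{lem:wandering},
$$[S^*,T]=-(QM_zP)^*Q_zQ_w(QM_wP)$$
is compact. Hence $C^*(s)$ and $C^*(t)$ commute. We claim that
\begin{equation}\label{eq:products}
(1-ss^*)(1-tt^*)=(1-t^*t)(1-ss^*)=(1-s^*s)(1-tt^*)=0 .
\end{equation}
The first product is the image of $I-SS^*-TT^*+STT^*S^*$, which is the compression of the projection onto the constants. For the second, $I-T^*T=(QM_wP)^*(QM_wP)$, and
$$QM_wPE_z=Q_wM_wE_z=Q_wE_zM_w$$
is compact by Lemma \ref{lem:row}. Now use (\ref{eq:defect}). The third product is treated in the same way, with the variables interchanged.

Next we show that $s^*s+t^*t$ is invertible. Otherwise there are unit vectors $x_n\in\N$ tending weakly to $0$, with $Sx_n\to0$ and $Tx_n\to0$. Let $Z=Q_wM_z|_{\W_w}$. Since $I-ZZ^*=Q_wQ_z|_{\W_w}$ is compact, $Z$ has closed range. The vectors $y_n=wx_n-Tx_n\in\W_w$ tend weakly to $0$, and $\|y_n\|\to1$. From
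$$zy_n=wQ(zx_n)+wSx_n-zTx_n$$
we get $Zy_n\to0$. Thus $\ker Z$ is infinite dimensional. If $y\in\ker Z$, then $zy\in w\M$, so $y=wx$ with $zx\in\M$. Here $x\in\N$, because $y\perp w\M$. Hence $\ker S\cap\ker T$ contains an infinite orthonormal sequence $x_n'$. By (E$_0$), $S^*x'_n\to0$, and so $(I-T^*T)(I-SS^*)x'_n-x'_n\to0$. This contradicts (\ref{eq:products}).

Now pass to an irreducible representation, on a space $\mathcal H_0$. If $a\in C^*(s)$, $b\in C^*(t)$ and $ab=0$, then $a$ or $b$ is represented by $0$. Indeed, the closed span of $C^*(s)a\mathcal H_0$ is invariant under $C^*(s,t)$ and is annihilated by $b$. If $t$ is unitary, it is central, and hence a scalar. Suppose that neither $s$ nor $t$ is unitary. Then (\ref{eq:products}) forces $ss^*=tt^*=1$. So $(1-s^*s)(1-t^*t)$ is a nonzero projection onto $\ker s\cap\ker t$. This is impossible, since $s^*s+t^*t$ is invertible.
\end{proof}

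The last tool is the corona theorem for countably many functions \cite{Ros,Tol}. If $F:\D\to\ell^2$ is holomorphic and $0<\gamma\le\|F\|\le\gamma^{-1}$ on $\D$, then there is $G\in H^\infty(\ell^2)$ with $\sum F_jG_j=1$ and $\|G\|_\infty\le C(\gamma)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:nec} shows that (a) implies (b), and (b) implies (c) trivially. Assume (c), with the two points $\lambda_1\ne\lambda_2$, and suppose that $s$ is not normal.

\medskip
\emph{Step 1. Localization at a point of the circle.} By Proposition \ref{prop:irreducible}, $C^*(s,t)$ has an irreducible representation in which $s$ is not normal and $t$ is a scalar $\zeta\in\T$. Extend it to a representation of the Calkin algebra on a larger space \cite[2.10.2]{Dix}, and regard the extension as a representation $\pi$ of $B(\N)$. Since $\pi(T)$ is a contraction,
$$\mathcal H:=\ker(\pi(T)-\zeta)=\ker(\pi(T)-\zeta)^* .$$
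Hence $\mathcal H$ reduces $\pi(X)$ whenever $X$ commutes with $T$.

Let $\widetilde{\mathcal H}$ be an ultrapower of $\mathcal H$ along a free ultrafilter on $\mathbb N$. A bounded sequence $(X_n)$ of operators commuting with $T$ defines, through the restrictions $\pi(X_n)|_{\mathcal H}$, an operator $[X_n]$ on $\widetilde{\mathcal H}$. The constant sequence $S$ gives a contraction $\tilde S$ which is not normal. Put $\Delta=I-\tilde S\tilde S^*$.

\medskip
\emph{Step 2. A normal operator that agrees with $\tilde S$ on the range of $\Delta$.} Let $\varphi_n$ and $O_n$ be given by Proposition \ref{prop:graph} with $\eta=1/n$. If $h$ is a Lipschitz function on $\overline\D$, then $\|h\circ\varphi_n\|_*=O(1/n)$. By (\ref{eq:bmo}) there are $h_n\in H^\infty$ with
\begin{equation}\label{eq:hn}
\|h_n-h\circ\varphi_n\|_{L^\infty}=O(1/n).
\end{equation}
The operator $[h_n(T)]$ does not depend on the choice of $h_n$. The map $h\mapsto[h_n(T)]$ is a unital homomorphism, and it is contractive for the supremum norm. It therefore extends to a $*$-representation of $C(\overline\D)$. Thus there is a normal contraction $W$ with $[h_n(T)]=h(W)$. It commutes with $\tilde S$, and by Fuglede's theorem with $\tilde S^*$.

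Let $f_n$ be the functions in (\ref{eq:hn}) for $h(c)=c$, so that $W=[f_n(T)]$. Let $p_n$ be a power of $(1+\bar\zeta w)/2$, so high that
\begin{equation}\label{eq:peak}
|p_n(\mu)|\le\|p_nk_\mu\|\le1/n,\qquad\mu\in\D\setminus O_n .
\end{equation}
This is possible because these $k_\mu$ are uniformly bounded near $\zeta$. Note that $[p_n(T)]=I$. Put $F_n=p_n(w)(z-f_n(w))$. For $\mu\in O_n\cap\D$, (\ref{eq:bmo}) and (\ref{eq:hn}) give
$$\|P(F_nk_\mu)\|\le D_{\varphi_n(\mu)}(\mu)+\|(f_n-\varphi_n(\mu))k_\mu\|=O(1/n).$$
For all other $\mu$ the same bound follows from (\ref{eq:peak}). By Lemma \ref{lem:rkt}, $\|p_n(T)(S-f_n(T))\Gamma\|\to0$. Multiplying on the right by $\Gamma^*$ and using (\ref{eq:defect}), we obtain
\begin{equation}\label{eq:face}
(\tilde S-W)\Delta=0 .
\end{equation}

\medskip
\emph{Step 3. Absence of eigenvectors.} Let $r=|\lambda_1-\lambda_2|/4$ and $\lambda\in\{\lambda_1,\lambda_2\}$. Let $\mathcal G_\lambda$ be the spectral subspace of $W$ for the set $\{c:|c-\lambda|\ge2r\}$. We claim that $\tilde S-\lambda$ is injective on $\mathcal G_\lambda$.

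Choose a Lipschitz function $h$ with $h=1$ for $|c-\lambda|\le r$ and $h=0$ for $|c-\lambda|\ge2r$. Let $h_n$ be as in (\ref{eq:hn}), and let $b=b_p$ with $p=k_\lambda(z)$. We show that for some $\gamma>0$ and all large $n$,
\begin{equation}\label{eq:corona}
\|b(\mu)\|+|h_n(\mu)|+|1-p_n(\mu)|\ge\gamma,\qquad\mu\in\D .
\end{equation}
For $\mu\notin O_n$ this follows from (\ref{eq:peak}). Let $\mu\in O_n$ and $c=\varphi_n(\mu)$. If $|c-\lambda|\le r$, then $h_n(\mu)=1+O(1/n)$ by (\ref{eq:bmo}) and (\ref{eq:hn}). If $|c-\lambda|>r$, consider $g=Q((z-c)k_\mu)$. This vector has norm at most $2$, and it is within $1/n$ of $(z-c)k_\mu$. By Lemma \ref{lem:row},
$$2\|b(\mu)\|\ge|\langle g,k_\lambda(z)k_\mu(w)\rangle|\ge(1-|\lambda|^2)^{1/2}\,r-1/n .$$
This proves (\ref{eq:corona}).

By the corona theorem there are $v_n\in H^\infty(\ell^2)$ and $v_n',v_n''\in H^\infty$, bounded uniformly in $n$, such that
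$$bv_n+h_nv_n'+(1-p_n)v_n''=1$$
for all large $n$. The functions $m_n=(1-|\lambda|^2)^{1/2}\Phi v_n$ are tame, with $\sup\|m_n\|_t<\infty$, and $\theta_n:=m_n(\lambda,\cdot)=bv_n$. Lemma \ref{lem:inverse} now gives a constant $C$ such that
$$\|(\tilde S-\lambda)^*[\theta_n(T)]x\|\le C\|(\tilde S-\lambda)x\|,\qquad x\in\widetilde{\mathcal H}.$$
For $x\in\mathcal G_\lambda$ we have $h(W)x=0$. Since also $[1-p_n(T)]=0$, we get $[\theta_n(T)]x=x$.

Thus, if $x\in\mathcal G_\lambda$ and $\tilde Sx=\lambda x$, then $\tilde S^*x=\bar\lambda x$. It follows that $\Delta x=(1-|\lambda|^2)x$, and (\ref{eq:face}) gives $Wx=\lambda x$. Hence $x=0$, as claimed.

\medskip
\emph{Step 4. Conclusion.} The spectral subspaces of $W$ reduce $\tilde S$, and $\mathcal G_{\lambda_1}^\perp\subset\mathcal G_{\lambda_2}$. To reach a contradiction it is therefore enough to show that $\tilde S$ is normal on $\mathcal G=\mathcal G_\lambda$, for $\lambda=\lambda_1$ and $\lambda=\lambda_2$.

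The closure $\mathcal F$ of $\Delta\mathcal G$ reduces $W$, and $\tilde S=W$ on $\mathcal F$ by (\ref{eq:face}). With respect to $\mathcal G=\mathcal F\oplus(\mathcal G\ominus\mathcal F)$,
$$\tilde S|_{\mathcal G}=\begin{pmatrix}W_1&X\\0&Y\end{pmatrix},$$
where $W_1$ is normal and $W_1-\lambda$ is invertible. Since $\Delta$ vanishes on $\mathcal G\ominus\mathcal F$, we have $YY^*=I$ and $XY^*=0$. Suppose that $\ker Y$ contains a vector $y_0\ne0$. Then $y=\sum_{k\ge0}\lambda^kY^{*k}y_0$ is nonzero and satisfies $Yy=\lambda y$. So
$$-(W_1-\lambda)^{-1}Xy\oplus y$$
is an eigenvector of $\tilde S$ in $\mathcal G$ with eigenvalue $\lambda$, contrary to Step 3. Hence $Y$ is unitary, $X=0$, and $\tilde S|_{\mathcal G}$ is normal.
\end{proof}

\section{Principal and zero-based submodules}

Theorem \ref{thm:principal} follows from Theorem \ref{thm:main} and the next lemma, applied in each variable.

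\begin{lem}\label{lem:division}
If $\M$ is principal or zero-based, then $\ker(S-\lambda)=\{0\}$ for all but countably many $\lambda\in\D$.
\end{lem}

\begin{proof}
We have to show that $(z-\lambda)x\in\M$ implies $x\in\M$.

If $\M$ is zero-based, then by separability it is a countable intersection of submodules $\M_i$ of finite codimension. The implication holds for $\M_i$ unless $\lambda$ is one of the finitely many eigenvalues of $S_z$ on $\M_i^\perp$.

Let $\M=[f]$ with $f\neq0$. For all but countably many $\lambda$ we have $f(\lambda,\cdot)\not\equiv0$. For such $\lambda$ there is a bounded outer function $\phi$ with
$$|\phi(\xi)|\,\|f(\cdot,\xi)\|\le|f(\lambda,\xi)|\qquad\text{for almost all }\xi\in\T .$$
Suppose that $(z-\lambda)x=\lim q_nf$ with polynomials $q_n$. Then $q_n(\lambda,\cdot)f(\lambda,\cdot)\to0$ in $H^2_w$, and so $\phi(w)q_n(\lambda,w)f\to0$ in $H^2(\D^2)$. Hence
$$\phi(w)x=\lim\ \phi(w)\,\frac{q_n-q_n(\lambda,w)}{z-\lambda}\,f\in\M .$$
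Since $\phi$ is outer, there are $\psi_k\in H^\infty$ with $\psi_k\phi\to1$ boundedly almost everywhere. Thus $x\in\M$. The case $f=0$ is trivial.
\end{proof}

Condition (K) is preserved when $\M$ is enlarged. This gives the following permanence property.

\begin{cor}
Let $\M^\perp$ be essentially normal, and let $\M'\supset\M$ be principal or zero-based. Then $\M'^\perp$ is essentially normal. In particular, this applies to the submodule of all functions vanishing on any given subset of the zero set of $\M$.
\end{cor}

By a boundary slice of $f\in A(\D^2)$ we mean one of the functions $f(\cdot,\zeta)$ and $f(\zeta,\cdot)$ with $\zeta\in\T$.

\begin{cor}\label{cor:slices}
Let $f\in A(\D^2)$, and suppose that no boundary slice of $f$ vanishes identically.
\begin{itemize}
\item[(a)] If the inner factor of each boundary slice is a Blaschke product of degree at most one, then $[f]^\perp$ is essentially normal.
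\item[(b)] If some boundary slice has at least two zeros in $\D$, counted with multiplicity, then $[f]^\perp$ is not essentially normal.
\end{itemize}
For $f$ holomorphic near $\overline{\D}^2$ exactly one of these cases occurs. For polynomials this is \cite[Theorem 1.2]{GWZ}.
\end{cor}

\begin{proof}
(a) Fix $\zeta\in\T$ and $\varepsilon>0$. By Beurling's theorem there are $a\in\D$ and $q\in\C[z]$ such that $g=z-a-qf$ satisfies $\|g(\cdot,\zeta)\|_2<\varepsilon$. Then
$$D_a(\mu)\le\|gk_\mu\|\to\|g(\cdot,\zeta)\|_2\qquad\text{as }\mu\to\zeta .$$
This proves (K). The other variable is treated in the same way.

(b) Suppose that $f(\cdot,\zeta)$ has two zeros. By Hurwitz's theorem, for $\mu=r\zeta$ with $r$ near $1$, the function $f(\cdot,\mu)$ has two zeros in a fixed compact subset of $\D$. The divided difference at these zeros is a functional on $H^2_z$ whose norm is bounded independently of $r$. It equals $1$ on $z-a$, and it vanishes on $g(\cdot,\mu)$ for all $g\in[f]$. Since
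$$\|(z-a)k_\mu-g\|\ge\|z-a-(1-|\mu|^2)^{1/2}g(\cdot,\mu)\|_2,$$
condition (K) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $\M=[z-\varphi(w)]$. We first show that (K) always holds with the variables interchanged. For $g\in H^2_z$ and $n\ge1$,
$$P(z^ng)=P\Big(\frac1n\sum_{j=0}^{n-1}z^{n-j}\varphi(w)^jg(z)\Big).$$
By Littlewood's theorem the composition operator $C_\varphi$ is bounded on $H^2_w$. Integrating first in $w$, we get $\|P(z^ng)\|\le\|C_\varphi\|\,n^{-1/2}\|g\|$. Hence $P|_{H^2_z}$ is compact, and
$$\|P(wk_\lambda(z))\|\le\|Pk_\lambda(z)\|\to0\qquad\text{as }|\lambda|\to1 .$$

It remains to show that (K) is equivalent to $\varphi\in\mathrm{VMOA}$. The latter means that
$$\|(\varphi-\varphi(\mu))k_\mu\|=\|\varphi\circ\beta_\mu-\varphi(\mu)\|_2\to0\qquad\text{as }|\mu|\to1 .$$
One implication is immediate from $D_{\varphi(\mu)}(\mu)\le\|(\varphi-\varphi(\mu))k_\mu\|$.

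Conversely, fix $0<\delta<1$, and suppose that $D_a(\mu)\le\varepsilon$, where $\varepsilon$ is small compared with $\delta^3$. Put $\psi=\varphi\circ\beta_\mu$. If $1-|\psi(0)|^2\le\delta$, then $\|\psi-\psi(0)\|_2^2\le\delta$. So assume that $1-|\psi(0)|^2>\delta$. Take $g$ and $h$ from Lemma \ref{lem:majorant}, with $p=z-a$ and $\mu_0=\mu$. The elements of $\M$ vanish on the graph of $\varphi$, so $\varphi(w)-a=g(\varphi(w),w)$. Therefore
$$(1-|\varphi(w)|^2)\,|\varphi(w)-a|^2\le\|g(\cdot,w)\|^2\le h(w),\qquad h(\mu)\le\varepsilon^2 .$$
Apply the radial maximal inequality to $h\circ\beta_\mu$. For all $\xi\in\T$ outside a set of measure $C\varepsilon$, we get
\begin{equation}\label{eq:radius}
(1-|\psi(r\xi)|^2)\,|\psi(r\xi)-a|^2\le\varepsilon,\qquad0\le r<1 .
\end{equation}
In particular $|\psi(0)-a|\le\delta/8$. On the circle $|c-\psi(0)|=\delta/4$ we then have $(1-|c|^2)|c-a|^2\ge\delta^3/256>\varepsilon$. So the curves $r\mapsto\psi(r\xi)$ in (\ref{eq:radius}) do not meet this circle. Hence $\|\psi-\psi(0)\|_2^2\le\delta^2/16+C\varepsilon\le\delta$. Thus (K) implies $\varphi\in\mathrm{VMOA}$.
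\end{proof}

The inner functions in VMOA are the finite Blaschke products, so Theorem \ref{thm:graph} contains the criterion of Izuchi and Yang \cite{IY} for inner $\varphi$. We end the section by showing that (K) alone does not suffice for general submodules.

\begin{exam}\label{ex:bergman}
Identify $[z-w]^\perp$ with the Bergman space, so that both coordinates act as the Bergman shift $B$. By \cite{ABFP}, $B$ has an invariant subspace $\mathcal I$ with $\dim\mathcal I/B\mathcal I=\infty$. The submodule $\M=[z-w]\oplus\mathcal I$ satisfies {\rm(K)} in both variables, because $[z-w]$ does. The kernel of $S$ is isomorphic to $(\mathcal I\cap\operatorname{ran}B)/B\mathcal I$, so it is infinite dimensional. On the other hand, $S^*$ is a restriction of the Fredholm operator $B^*$. Hence {\rm(E$_0$)} fails, and $\M^\perp$ is not essentially normal.
\end{exam}

\section{A counterexample over the tridisc}

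The first assertion of Theorem \ref{thm:tridisc} is Proposition \ref{prop:nec}. For the second we return to the notation of Section 2, with $w\in\D^2$, and use two known results.

The first is Carleson's example \cite{Car}. There is a positive measure on $\D^2$ that satisfies the Carleson condition on products of boxes, but for which the embedding of $H^2(\D^2)$ into its $L^2$ space is unbounded. The box condition is equivalent to boundedness of the embedding on the normalized kernels.

The second is a form of the Feichtinger conjecture, deduced in \cite{BCMS} from the theorem of Marcus, Spielman and Srivastava \cite{MSS}. A family of unit vectors with Bessel bound $B$ can be split into at most $CB$ Riesz sequences with bounds $1/2$ and $3/2$, where $C$ is absolute.

\begin{proof}[Proof of Theorem \ref{thm:tridisc}]
Restrict Carleson's measure to a large compact set, approximate the corresponding positive operator in norm by rational combinations of the operators $k_\mu\otimes k_\mu$, and clear denominators. For each $n\geq1$ this gives a finite family of points $\mu_j\in\D^2$, possibly with repetitions, such that $G_n=\sum_jk_{\mu_j}\otimes k_{\mu_j}$ satisfies
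\begin{equation}\label{eq:carleson}
\langle G_nk_\mu,k_\mu\rangle\le2^{-n}\|G_n\|,\qquad\mu\in\D^2 .
\end{equation}
Taking $\mu=\mu_1$ shows that $\|G_n\|\ge2^n$.

Split the $k_{\mu_j}$ into $L$ Riesz sequences as above, where $\|G_n\|\le L\le C\|G_n\|$ and some classes may be empty. Put $r=1-1/L$ and $z_l=re^{2\pi il/L}$ for $1\le l\le L$. The Gram matrix of the $k_{z_l}$ is circulant, with eigenvalues
$$L(1-r^2)r^{2k}/(1-r^{2L}),\qquad0\le k<L .$$
These lie between two positive absolute constants. Let $V_n\subset\D^3$ consist of the points $(z_l,\mu_j)$ with $j$ in the $l$-th class. The normalized kernels $k_v$, $v\in V_n$, then form a Riesz sequence with absolute bounds. Moreover
\begin{equation}\label{eq:block}
\sum_{v\in V_n}|\langle g,k_v\rangle|^2=(1-r^2)\langle G_ng,g\rangle\asymp\frac{\langle G_ng,g\rangle}{\|G_n\|},\qquad g\in H^2_w .
\end{equation}

All these properties are preserved if we apply $\beta_\rho$ to both coordinates of every $\mu_j$. As $\rho\to1$, the moved points tend to $(1,1)$ and their kernels tend weakly to $0$. Choosing $\rho=\rho_n$ inductively, we can arrange that:
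\begin{itemize}
\item the $w$-coordinates of the points of $V_n$ are within $1/n$ of $(1,1)$;
\item the projections $P_n$ onto $\operatorname{span}\{k_v:v\in V_n\}$ satisfy $\|P_nP_m\|\le8^{-n}$ for $m<n$;
\item there are unit vectors $g_n$ tending weakly to $0$, with $\langle G_ng_n,g_n\rangle=\|G_n\|$.
\end{itemize}
Let $\M$ consist of the functions vanishing on $V=\bigcup V_n$. Then $\{k_v\}_{v\in V}$ is a Riesz basis of $\N$ made of joint eigenvectors of the adjoint tuple. By (\ref{eq:block}),
\begin{equation}\label{eq:gamma}
\|\Gamma g\|^2\asymp\sum_n\frac{\langle G_ng,g\rangle}{\|G_n\|},\qquad g\in H^2_w .
\end{equation}

The operators $S_{w_1}-I$ and $S_{w_2}-I$ are compact, so the analogue of (K) holds in the variables $w_1$ and $w_2$, with $a=1$. By (\ref{eq:carleson}), (\ref{eq:gamma}) and dominated convergence, $D_0(\mu)\le\|\Gamma k_\mu\|\to0$ as $\mu\to\partial\D^2$. So it holds in the variable $z$ as well.

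Finally, $S_z$ is similar to a diagonal operator whose entries tend to $1$ in modulus. Hence its essential spectrum lies in $\T$. If $S_z$ were essentially normal, then $I-S_zS_z^*=\Gamma\Gamma^*$ would be compact. But $\|\Gamma g_n\|$ is bounded below by (\ref{eq:gamma}), while $g_n\to0$ weakly.
\end{proof}

\end{document}
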